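# Critical branching in a Markovian environment via Wald's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the four limit theorems of Grama, Lauvergnat and Le Page for critical branching processes in a finite Markovian environment. The proof stops Wald's exponential martingale at the extinction time. The resulting identity gives the survival probability when read at time $0$, and the Rayleigh limit law when read at time $n$. We use no theorem on walks conditioned to stay positive, no central or local limit theorem, and no iteration of generating functions. The proof also removes two hypotheses and identifies the constant in the survival probability.

## 1. Introduction

### 1.1. The theorem

Let $(X_n)_{n\ge0}$ be an irreducible aperiodic Markov chain on a finite set $\mathbb X$, with transition matrix $P$ and invariant law $\nu$. For each $j\in\mathbb X$, let $\xi_j$ be a nonnegative integer random variable with $\mathbb E\xi_j>0$ and $\mathbb E\xi_j^2<\infty$. Given the environment $(X_k)_{k\ge0}$ and $Z_0,\dots,Z_{n-1}$, the population size $Z_n$ is the sum of $Z_{n-1}$ independent copies of $\xi_{X_n}$.

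The pair $(X_n,Z_n)$ is a Markov chain. We write $Q$ for its transition kernel, $(\mathcal F_n)$ for its natural filtration, and $\mathbb P_{i,z}$ for its law started at $(i,z)$. Put
$$
\rho(j)=\log\mathbb E\xi_j,\qquad S_n=\sum_{k=1}^n\rho(X_k),\qquad W_n=Z_ne^{-S_n},\qquad T=\inf\{n\ge0:Z_n=0\}.
$$
Thus $\{Z_n>0\}=\{T>n\}$. The process is *critical* if $\nu(\rho)=0$. In that case set
$$
\theta=\sum_{n\ge1}P^n\rho,\qquad \sigma^2=\nu(\rho^2)+2\nu(\rho\theta).
$$
The series converges geometrically, and $P(\rho+\theta)=\theta$. We write $\Phi^+(t)=(1-e^{-t^2/2})\mathbf 1_{\{t\ge0\}}$ for the Rayleigh distribution function, and also $\Phi^+$ for the corresponding law.

**Theorem.** *Assume $\nu(\rho)=0$ and $\sigma^2>0$. Let $i\in\mathbb X$ and $z\ge1$.*

**(a)** *Under $\mathbb P_{i,z}$, the time $T$ is almost surely finite and $S_T$ is integrable. The function*
$$
h(i,z)=\mathbb E_{i,z}\big[\theta(X_0)-\theta(X_T)-S_T\big]
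$$
*is strictly positive, $h(i,z)-\log z$ is bounded, and*
$$
\lim_{n\to\infty}\sqrt n\;\mathbb P_{i,z}(Z_n>0)=u(i,z):=\sqrt{\frac2\pi}\;\frac{h(i,z)}{\sigma}.
$$

**(b)** *There is a probability measure $\mu_{i,z}$ on $(0,\infty)$ such that, under $\mathbb P_{i,z}(\,\cdot\mid Z_n>0)$,*
$$
\Big(W_n,\ \frac{S_n}{\sigma\sqrt n},\ X_n\Big)\ \Longrightarrow\ \mu_{i,z}\otimes\Phi^+\otimes\nu .
$$
*The same holds with $\log Z_n$ in place of $S_n$ in the second coordinate.*

### 1.2. Relation to the theorems of Grama, Lauvergnat and Le Page

Theorems 1.1–1.4 of [1] concern the same critical process. (Criticality is written there as $k'(0)=0$, where $k'(0)=\nu(\rho)$.) They use two further hypotheses, the second only in Theorems 1.2–1.4.

- **(NL)** For all $\alpha,\beta\in\mathbb R$ there is a cycle $x_0,\dots,x_m,x_0$ of positive probability with $\rho(x_0)+\dots+\rho(x_m)-(m+1)\alpha\notin\beta\mathbb Z$.
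- **(B)** $\mathbb P(\xi_j\ge2)>0$ for every $j$.

Condition (NL) implies $\sigma^2>0$. Indeed, if $X_0$ has law $\nu$, then $P(\rho+\theta)=\theta$ gives
$$
\mathbb E\big(\rho(X_1)+\theta(X_1)-\theta(X_0)\big)^2=\nu\big((\rho+\theta)^2\big)-\nu(\theta^2)=\sigma^2 .
$$
If this vanishes, then $\rho(j)=\theta(i)-\theta(j)$ whenever $P(i,j)>0$. So $\rho$ sums to zero on every cycle, which contradicts (NL) with $\alpha=0$.

The four theorems assert that
$$
\sqrt n\,\mathbb P_{i,z}(A_n,\,X_n=j,\,Z_n>0)\to p\,\nu(j)\,u(i,z),\qquad
\mathbb P_{i,z}(A_n,\,X_n=j\mid Z_n>0)\to p\,\nu(j),
$$
with $u(i,z)>0$ and $\mu_{i,z}(\{0\})=0$, in the following cases.

| Theorem in [1] | $A_n$ | $p$ |
|---|---|---|
| 1.1 | the sure event | $1$ |
| 1.2 | $W_n\le t$, where $\mu_{i,z}(\{t\})=0$ | $\mu_{i,z}([0,t])$ |
| 1.3 | $S_n\le t\sigma\sqrt n$ | $\Phi^+(t)$ |
| 1.4 (Yaglom-type theorem) | $\log Z_n\le t\sigma\sqrt n$ | $\Phi^+(t)$ |

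All four follow from our theorem by taking marginals in (b) and multiplying by (a).

### 1.3. Previous work and what is new

For independent environments, the survival asymptotics are due to Kozlov [5] and Geiger and Kersting [6]. General conditional limit theorems were proved by Afanasyev, Geiger, Kersting and Vatutin [7]. For Markovian environments, under differing hypotheses, the survival probability was studied by Le Page and Ye [8] and by Grama, Lauvergnat and Le Page [2], and Dyakonova [9] proved conditional functional limit theorems.

The established method first studies the walk $S_n$ conditioned to stay above a barrier, and then transfers the results to $Z_n$. The proof in [1] imports:

- the harmonic function, exit-time asymptotics and conditioned central limit theorem of [3];
- a conditioned local limit estimate from [4];
- a theorem of Kersting [10] on branching in varying environments.

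The transfer then uses Agresti's formula for iterated generating functions, time reversal, and a decomposition at the minimum of the walk. See [11] for a recent account of methods for conditioned walks.

The contribution of this paper is a proof that needs none of these ingredients. It rests on three observations.

1. Before extinction, $e^{-S_n}\le W_n$, and $W_n$ is a martingale. This justifies Wald's identity at the extinction time itself, so no barrier is needed.
2. One Lyapunov estimate makes the increments of $\log Z_n-S_n$ summable. This gives both $u>0$ and $\mu_{i,z}(\{0\})=0$.
3. Wald's identity at time $0$ determines the tail of $T$. At time $n$ it converts that tail into the Laplace transform of the Rayleigh law.

Compared with [1], we also weaken (NL) to $\sigma^2>0$, drop (B), and obtain the asymptotic independence of $W_n$ and $S_n/\sqrt n$. We express $u(i,z)$ through $S_T$ and find its growth in $z$. Note that (NL) fails for every two-state environment: take $\alpha=\rho(1)$ and $\beta=\rho(2)-\rho(1)$.

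Several ideas are borrowed. Obtaining the tail of a stopping time from an exponential martingale and a Tauberian theorem is Novikov's method [12]; I am not aware of an earlier application to this problem. The exponential martingale of a Markov walk is classical [13, Chapter XI]. The device in Section 6 of requiring survival slightly beyond time $n$ is adapted from [7], and is also used in [1].

### 1.4. Tools and notation

We use elementary facts about martingales, Markov chains and weak convergence, including the continuity theorems for Laplace transforms and characteristic functions. We also use two textbook results.

- **Perron–Frobenius.** The spectral radius of an irreducible nonnegative matrix is an algebraically simple eigenvalue with a positive eigenvector. By the implicit function theorem, this eigenvalue and the normalised eigenvector depend smoothly on the entries.
- **Karamata's Tauberian theorem** [14, §XIII.5]. If a random variable $T\ge0$ satisfies $1-\mathbb Ee^{-sT}\sim c\sqrt s$ as $s\downarrow0$, with $c>0$, then $\mathbb P(T>x)\sim c/\sqrt{\pi x}$ as $x\to\infty$.

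From now on $\mathbb P=\mathbb P_{i,z}$ with $z\ge1$. The letter $C$ denotes constants that depend only on $P$ and the offspring laws, and in particular not on $(i,z)$. We write $x^\pm=\max(\pm x,0)$.

## 2. Wald's identity at the extinction time

For $a\in\mathbb R$, let $e^{\Lambda(a)}$ be the Perron root of the matrix $\big(P(i,j)e^{-a\rho(j)}\big)$. Let $r_a>0$ be its eigenvector, normalised by $\nu(r_a)=1$. Then $\Lambda(0)=0$, $r_0=1$, and
$$
P(e^{-a\rho}r_a)=e^{\Lambda(a)}r_a,\qquad \nu(e^{-a\rho}r_a)=e^{\Lambda(a)} .
$$
Differentiate at $a=0$, noting that the derivatives of $r_a$ have $\nu$-mean zero. The second equation gives $\Lambda'(0)=-\nu(\rho)=0$. The first then gives $r_0'=Pr_0'-P\rho$, so $r_0'=-\theta$ by iteration. Differentiating the second equation twice gives $\Lambda''(0)=\nu(\rho^2)-2\nu(\rho r_0')=\sigma^2$. Hence
$$
\Lambda(a)=\tfrac12\sigma^2a^2+O(|a|^3),\qquad r_a=1-a\theta+O(a^2). \tag{1}
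$$

Fix $b\in(0,1/5]$ such that $\Lambda(a)\ge\sigma^2a^2/4$ for $|a|\le b$. Define
$$
R_n(a)=e^{-aS_n}\,\frac{r_a(X_n)}{r_a(X_0)},\qquad M=\sup_{n\ge0}e^{-bS_{n\wedge T}}\ \ge1 .
$$
By the eigenvalue equation, $N_n=R_n(a)e^{-n\Lambda(a)}$ is an $(\mathcal F_n)$-martingale with $N_0=1$.

**Lemma 1.** *We have $\mathbb EM\le Cz^b$ and $\mathbb P(T<\infty)=1$. For $0<a\le b$ and $n\ge0$,*
$$
\mathbb E\big[R_n(a);\,T>n\big]=\mathbb E\big[R_T(a)\,e^{-(T-n)\Lambda(a)};\,T>n\big]. \tag{2}
$$

*Proof.* Since $\mathbb E[Z_{n+1}\mid\mathcal F_n,X_{n+1}]=Z_ne^{\rho(X_{n+1})}$, the sequence $W_n$ is a nonnegative martingale starting at $z$. The maximal inequality gives $\mathbb P(\sup_nW_n>x)\le z/x$. Integrating, $\mathbb E(\sup_nW_n)^b\le z^b/(1-b)$.

For $n<T$ we have $Z_n\ge1$, so $e^{-S_n}\le W_n$. The step at time $T$ changes $S$ by at most $\max|\rho|$. Therefore $\mathbb EM\le Cz^b$.

For $0<a\le b$, the stopped martingale $N_{n\wedge T}$ is bounded by $CM$, so it is uniformly integrable. On $\{T=\infty\}$ it tends to $0$, since there $N_n\le CMe^{-n\Lambda(a)}$. Thus
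$$
\mathbb E\big[R_T(a)e^{-T\Lambda(a)};\,T<\infty\big]=1 .
$$
Letting $a\downarrow0$ gives $\mathbb P(T<\infty)=1$, by dominated convergence. Optional stopping now gives $\mathbb E[N_n;T>n]=\mathbb E[N_T;T>n]$. Multiplying by $e^{n\Lambda(a)}$ yields (2). ∎

## 3. Comparing $\log Z_n$ with $S_n$

Define
$$
\varepsilon_n=\log\frac{Z_n\vee1}{Z_{n-1}\,e^{\rho(X_n)}}\quad(1\le n\le T),\qquad \varepsilon_n=0\quad(n>T),
$$
and $L_n=\log z+\varepsilon_1+\dots+\varepsilon_n$. The sum telescopes:
$$
L_n=\log W_n\quad\text{for }n<T,\qquad L_T=-S_T. \tag{3}
$$

**Lemma 2.** *Uniformly in $(i,z)$,*
$$
\sum_{n\ge1}\mathbb E\big[\,|\varepsilon_n|\,(Z_n\vee1)^b\big]\le C .
$$

*Proof. Step 1: one generation.* Let $V=e^{\varepsilon_1}$. Given $X_1$, the variable $Z_1$ has mean $ze^{\rho(X_1)}$ and variance at most $Cz$. Since $|(Z_1\vee1)-Z_1|\le1$, we get $\mathbb E(V-1)^2\le C/z$.

Also $V\ge1/(Cz)$. Treating the cases $V\ge1/2$ and $V<1/2$ separately, we obtain
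$$
|\log V|\le C(1+\log z)\,|V-1| .
$$
Jensen's inequality gives $\mathbb E(Z_1\vee1)^{2b}\le Cz^{2b}$. By Cauchy–Schwarz and $b\le1/5$,
$$
\mathbb E\big[|\varepsilon_1|(Z_1\vee1)^b\big]\le C(1+\log z)\,z^{b-1/2}\le Cz^{-b}. \tag{4}
$$
By the Markov property, it remains to prove that $\mathbb E\sum_{n<T}Z_n^{-b}\le C$.

*Step 2: a Lyapunov function.* Consider the bounded positive function $g(i,z)=r_b(i)(1+z)^{-b}$. It is convex in $z$, so Jensen's inequality gives
$$
Qg(i,z)\ge\sum_jP(i,j)\,r_b(j)\,\big(1+ze^{\rho(j)}\big)^{-b}.
$$
By the eigenvalue equation,
$$
\liminf_{z\to\infty}\,z^b\,(Qg-g)(i,z)\ge\big(e^{\Lambda(b)}-1\big)r_b(i)>0 .
$$
Hence there are $c>0$ and $K<\infty$ such that
$$
c\,z^{-b}\le(Qg-g)(i,z)+C\,\mathbf 1_{\{z\le K\}}\qquad(i\in\mathbb X,\ z\ge1).
$$
Evaluate this at $(X_n,Z_n)$, sum over $n<T\wedge m$, and take expectations. The terms $Qg-g$ telescope to $\mathbb Eg(X_{T\wedge m},Z_{T\wedge m})-g(i,z)\le\sup g$. Letting $m\to\infty$,
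$$
c\,\mathbb E\sum_{n<T}Z_n^{-b}\le\sup g+C\,\mathbb E\,\#\{n:1\le Z_n\le K\}.
$$
Extinction is certain by Lemma 1, so every state in the finite set $\mathbb X\times\{1,\dots,K\}$ is transient. The expected number of visits to a transient state is finite, and is largest when the chain starts at that state. So the right side is bounded uniformly in $(i,z)$. ∎

By (3) and Lemma 2,
$$
\mathbb E\,|S_T+\log z|\le C. \tag{5}
$$
Thus $S_T$ is integrable, $\mathbb ES_T^+\le C$, and $|h(i,z)-\log z|\le C$.

## 4. The survival probability

**Domination.** Let $D=M+S_T^+$. By Lemma 1 and (5), $\mathbb ED\le Cz^b$. For $0<a\le b$ and $n\le T$, convexity gives
$$
0\le e^{-aS_n}-e^{-aS_n^+}=e^{aS_n^-}-1\le\frac ab\big(e^{bS_n^-}-1\big)\le\frac ab\,M .
$$
By (1), also $|R_n(a)-e^{-aS_n}|\le CaM$. Together with $1-e^{-x}\le x$, this yields
$$
\big|R_n(a)-e^{-aS_n^+}\big|\le CaD\quad(n\le T),\qquad |R_T(a)-1|\le CaD. \tag{6}
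$$

**The Laplace transform of $T$.** Identity (2) with $n=0$ can be written as
$$
\frac{1-\mathbb Ee^{-T\Lambda(a)}}a=\mathbb E\Big[\frac{R_T(a)-1}a\;e^{-T\Lambda(a)}\Big].
$$
The integrand is bounded in absolute value by $CD$. By (1), it tends to $\theta(X_0)-\theta(X_T)-S_T$ as $a\downarrow0$. Put $s=\Lambda(a)$, so that $a\le C\sqrt s$ and $a\sim\sqrt{2s}/\sigma$. We obtain
$$
\lim_{s\downarrow0}\frac{1-\mathbb Ee^{-sT}}{\sqrt s}=\frac{\sqrt2}{\sigma}\,h(i,z),\qquad 1-\mathbb Ee^{-sT}\le Cz^b\sqrt s\quad(s>0). \tag{7}
$$
(For $s>\Lambda(b)$ the inequality is trivial.) In particular $h\ge0$. Taking $s=1/n$ gives
$$
\mathbb P_{i,z}(T>n)\le \frac{Cz^b}{\sqrt n}\qquad(n\ge1). \tag{8}
$$

**Positivity of $h$.** Set $h(j,0)=u(j,0)=0$. By the Markov property,
$$
h(X_1,Z_1)=\mathbb E\big[\theta(X_1)+\rho(X_1)-\theta(X_T)-S_T\mid\mathcal F_1\big].
$$
Since $P(\rho+\theta)=\theta$, taking expectations gives $Qh=h$. Hence $h(i,z)=\mathbb Eh(X_n,Z_n)$ for all $n$.

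We know that $h\ge0$, and by (5) that $h(j,y)>0$ for all large $y$. So it suffices to show that arbitrarily large populations are reached with positive probability. This follows from Jensen's inequality and $\mathbb ER_n(-b)=e^{n\Lambda(-b)}$:
$$
\mathbb EZ_n=z\,\mathbb Ee^{S_n}\ge\big(\mathbb Ee^{bS_n}\big)^{1/b}\ge C^{-1}e^{n\Lambda(-b)/b}\longrightarrow\infty .
$$

Thus $h(i,z)>0$. By (7) and Karamata's theorem,
$$
\mathbb P(T>x)\sim \frac{u(i,z)}{\sqrt x}\qquad(x\to\infty). \tag{9}
$$
This proves part (a).

## 5. The Rayleigh law

Write $\mathbb P^{(n)}=\mathbb P(\,\cdot\mid T>n)$ and $Y_n=S_n/(\sigma\sqrt n)$. Fix $t>0$. For large $n$, apply (2) with $a=t/(\sigma\sqrt n)$. By (6) and the integrability of $D$,
$$
\Big|\mathbb E\big[e^{-tY_n^+};T>n\big]-\mathbb E\big[e^{-(T-n)\Lambda(a)};T>n\big]\Big|\le Ca\,\mathbb E[D;T>n]=o(n^{-1/2}).
$$
By (1), $n\Lambda(a)\to t^2/2$. By (9), $\mathbb P^{(n)}(T/n>x)\to x^{-1/2}$ for $x\ge1$. Dividing by $\mathbb P(T>n)$, we get
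$$
\begin{aligned}
\lim_{n\to\infty}\mathbb E^{(n)}e^{-tY_n^+}
&=\int_1^\infty e^{-t^2(x-1)/2}\,\frac{dx}{2x^{3/2}}
=1-\frac{t^2}2\int_1^\infty e^{-t^2(x-1)/2}\,\frac{dx}{\sqrt x}\\
&=1-t\int_0^\infty e^{-ty-y^2/2}\,dy
=\int_0^\infty e^{-ty}\,y\,e^{-y^2/2}\,dy .
\end{aligned}
$$
Here we integrated by parts, substituted $x=(1+y/t)^2$, and used $\int_0^\infty(t+y)e^{-ty-y^2/2}\,dy=1$.

The limit is the Laplace transform of $\Phi^+$, so $Y_n^+\Rightarrow\Phi^+$ under $\mathbb P^{(n)}$. Since $\Phi^+$ has no atom at $0$, we have $\mathbb P^{(n)}(Y_n\le0)\to0$. Hence $Y_n\Rightarrow\Phi^+$ as well.

To include $X_n$, let $G$ be bounded and Lipschitz, and fix $m\ge1$. We have $|S_n-S_{n-m}|\le Cm$, and (9) gives $\mathbb P(n-m<T\le n)=o(n^{-1/2})$. By the Markov property at time $n-m$,
$$
\mathbb E^{(n)}\big[G(Y_n);X_n=j\big]=\mathbb E^{(n-m)}\Big[G\Big(\frac{S_{n-m}}{\sigma\sqrt n}\Big)\,P^m(X_{n-m},j)\Big]+o(1).
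$$
Let $n\to\infty$ and then $m\to\infty$. Since $P^m(\cdot,j)\to\nu(j)$ uniformly, we conclude that, for every starting point $(i,z)$ with $z\ge1$,
$$
(Y_n,X_n)\Longrightarrow\Phi^+\otimes\nu\qquad\text{under }\mathbb P^{(n)}. \tag{10}
$$

## 6. The normalised population

**The limit law.** Since $Qh=h$, the kernel $Q(x,x')h(x')/h(x)$ defines a Markov chain on $\mathbb X\times\{1,2,\dots\}$. Let $\mathbb P^+$ be its law started at $(i,z)$. On $\mathcal F_m$, it has density $h(X_m,Z_m)/h(i,z)$ with respect to $\mathbb P$. Since $h(j,y)\le Cy^b$ by (5), Lemma 2 gives
$$
\mathbb E^+\sum_{n\ge1}|\varepsilon_n|\le\frac C{h(i,z)}\sum_{n\ge1}\mathbb E\big[|\varepsilon_n|Z_n^b\big]<\infty .
$$
So $L_n$ converges $\mathbb P^+$-almost surely to a finite limit $L_\infty$. Let $\mu_{i,z}$ be the law of $e^{L_\infty}$ under $\mathbb P^+$. It is a probability measure on $(0,\infty)$.

**A fixed initial segment.** Let $F$ and $G$ be Lipschitz functions on $\mathbb R$ bounded in absolute value by $1$. Fix $j$ and $m\ge1$, and put $\gamma=\nu(j)\int G\,d\Phi^+$. Applying (9) and (10) to the chain started at $(X_m,Z_m)$ gives, almost surely,
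$$
\sqrt n\;\mathbb E\big[G(Y_n)\mathbf 1_{\{X_n=j,\;T>n\}}\mid\mathcal F_m\big]\longrightarrow\gamma\,u(X_m,Z_m).
$$
By (8), for $n\ge2m$ the left side is bounded in absolute value by the integrable variable $CZ_m^b$. Multiply by $F(L_m)$, take expectations, and divide by $\sqrt n\,\mathbb P(T>n)$. Dominated convergence gives
$$
\lim_{n\to\infty}\mathbb E^{(n)}\big[F(L_m)\,G(Y_n);X_n=j\big]=\gamma\,\mathbb E^+F(L_m). \tag{11}
$$

**Replacing $L_m$ by $L_n$.** Let $\delta>0$, $n>m$ and $\ell=\lceil\delta n\rceil$. Splitting according to whether $T>n+\ell$, we have
$$
\mathbb E\big[1\wedge|L_n-L_m|;\,T>n\big]\le\mathbb P(n<T\le n+\ell)+\sum_{k=m+1}^n\mathbb E\big[|\varepsilon_k|;\,T>k+\ell\big].
$$
By the Markov property at time $k$ and (8), the $k$-th summand is at most $C\ell^{-1/2}\,\mathbb E[|\varepsilon_k|Z_k^b]$. Hence, by (9),
$$
\limsup_{n\to\infty}\mathbb E^{(n)}\big[1\wedge|L_n-L_m|\big]\le1-\frac1{\sqrt{1+\delta}}+\frac C{u(i,z)\sqrt\delta}\sum_{k>m}\mathbb E\big[|\varepsilon_k|Z_k^b\big].
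$$
Let $m\to\infty$, using Lemma 2, and then $\delta\downarrow0$. This shows that the left side tends to $0$ as $m\to\infty$.

Since $F$ is bounded and Lipschitz, and $\mathbb E^+F(L_m)\to\mathbb E^+F(L_\infty)$, it now follows from (11) that
$$
\lim_{n\to\infty}\mathbb E^{(n)}\big[F(L_n)\,G(Y_n);X_n=j\big]=\nu(j)\;\mathbb E^+F(L_\infty)\int G\,d\Phi^+ .
$$
Taking sines and cosines for $F$ and $G$ shows that $(L_n,Y_n,X_n)$ converges in law to the product of the three limit laws. On $\{T>n\}$ we have $W_n=e^{L_n}$, so this is the first assertion of (b).

Finally, on $\{T>n\}$,
$$
\frac{\log Z_n}{\sigma\sqrt n}=Y_n+\frac{L_n}{\sigma\sqrt n}.
$$
The last term tends to $0$ in $\mathbb P^{(n)}$-probability, because $L_n$ converges in law. This proves the second assertion of (b) and completes the proof of the theorem. ∎

## 7. Remarks on the hypotheses

**Second moments are not needed.** They were used only to prove (4). Suppose instead that $\mathbb E\xi_j^p<\infty$ for all $j$ and some $p\in(1,2]$. Put $q=p/(p-1)$, and require also $b<1/(2q)$ in Section 2. The von Bahr–Esseen inequality [15] states that $\mathbb E|\sum_k\eta_k|^p\le2\sum_k\mathbb E|\eta_k|^p$ for independent centred variables $\eta_k$. It gives $\|V-1\|_p\le Cz^{-1/q}$. Hölder's inequality then bounds the left side of (4) by $C(1+\log z)z^{b-1/q}\le Cz^{-b}$. The rest of the proof is unchanged.

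**The condition $\sigma^2>0$ cannot be dropped.** For a one-state environment, $\sigma=0$ and $Z_n$ is a critical Galton–Watson process. If its offspring variance is positive and finite, its survival probability has order $1/n$.
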